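\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\br}{br}
\DeclareMathOperator{\val}{Val}
\DeclareMathOperator{\all}{All}
\DeclareMathOperator{\opt}{Optimal}
\DeclareMathOperator{\subtree}{Subtree}
\DeclareMathOperator{\esc}{Esc}
\DeclareMathOperator{\snare}{Snare}
\DeclareMathOperator{\fix}{FixSnare}
\DeclareMathOperator{\augment}{Augment}
\DeclareMathOperator{\inc}{Increase}
\DeclareMathOperator{\sinc}{SnareIncrease}
\newcommand{\vx}[1]{\mathsf{#1}}

\title{A Short Analysis of Non-oblivious Strategy Improvement}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Fearnley's result that strategy improvement, when it
remembers the snares it has met, solves Friedmann's exponential time examples in
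polynomial time. The underlying facts about snares all follow from one
telescoping sum. The running time then follows from geometric convergence
between one discovery of a snare and the next. The proof never traces the binary
counter that the examples implement. It therefore applies to every admissible
starting strategy, and it treats the all-switches policy and the optimal policy
together.
\end{abstract}

\section{Introduction}

This paper concerns the running time of strategy improvement on mean-payoff and
parity games. In these games two players push a token around a finite graph
forever, and numbers written on the vertices decide who wins. Strategy
improvement goes back to Howard~\cite{howard}. It was adapted to parity games by
V\"oge and Jurdzi\'nski~\cite{vj}, and we use the version for mean-payoff games
due to Bj\"orklund and Vorobyov~\cite{bv}. The algorithm holds a strategy for one
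player and repeatedly exchanges some of its edges for locally better ones. A
switching policy decides which exchanges are made.

Two natural policies are all-switches, which makes the best exchange at every
vertex, and Schewe's optimal policy~\cite{schewe}, which makes the best
combination of exchanges. Friedmann showed that both can need exponentially many
iterations~\cite{fpre,flics,flmcs}. His games make the algorithm run a binary
counter whose bits are short cycles.

Fearnley~\cite{fearnley} identified these cycles as instances of a general
structure, the snare. He showed how to augment a policy so that it records snares
and enforces them later. His main result is that the augmented all-switches and
optimal policies take polynomial time on the two families of games
from~\cite{fpre,flics}. His argument has two parts. The first is a series of
propositions on snares, derived from the correctness theorems of~\cite{bv} with
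the help of auxiliary games and hybrid strategies. The second is an informal
account of how a remembered bit disrupts the counter. That account rests on
Friedmann's step by step description of the oblivious run, which ceases to apply
once a snare has been enforced.

We know of no later proof of the polynomial bound, although we have not been able
to consult the treatment in Fearnley's thesis~\cite{thesis}. Friedmann has since
built other games on which remembering snares takes superpolynomial
time~\cite{fsnare}, so any proof must use something about the examples. Recent
preprints solve mean-payoff games in polynomial time by other algorithms
(see~\cite{comin} and its references). We make no use of them.

\paragraph{Our contributions.}
We prove both parts from the definitions. For the first part we measure each edge
by its reduced weight, which telescopes along paths and cycles. Fearnley's
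propositions then take a few lines each, as do the theorems of Bj\"orklund and
Vorobyov that he uses.

For the second part we discard the counter. We compare the current strategy with
any later one, in an arbitrary game with $N$ vertices. Either the next iteration
covers a $1/N^2$ fraction of the distance between them, or the later strategy
closes a snare that has not been recorded. In Friedmann's games the only snares
that matter are the $n$ bits, and a bit cannot become closed without being
recorded. So a run has at most $n+1$ phases, each of which converges
geometrically. This gives Theorem~\ref{main}, a bound of $O(n^4\log n)$
iterations. It holds from every admissible starting strategy, and for every base
policy that gains at least the largest profit of a single edge.

Snares, the algorithms, and the substance of Propositions~\ref{cycle},
\ref{back}, \ref{inconsistent} and~\ref{fixprop} are Fearnley's. Strongly
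connected snares are essentially the tangles of van Dijk~\cite{vandijk}. Reduced
weights are the classical potential transformation, applied to games by Gurvich,
Karzanov and Khachiyan~\cite{gkk}. Bounding a greedy method by geometric
convergence is also a standard idea, used for example by Orlin~\cite{orlin},
Ye~\cite{ye}, and Hansen, Miltersen and Zwick~\cite{hmz}. What we add is the
observation that snares are the only obstacle to such convergence
(Proposition~\ref{gap}), and its application to the examples.

\section{Preliminaries}

A \emph{mean-payoff game} $G$ is a finite directed graph in which every vertex
has a successor. Its vertex set $V$ is split between the players Max and Min, and
each vertex $v$ has an integer weight $w(v)$. We write $N=|V|$ and
$M=\max_v|w(v)|$. An edge belongs to the owner of its first vertex. The players
build an infinite path, each choosing the edge at their own vertices. Max wins if
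the lower limit of the average weight is positive, and Min wins otherwise.

A \emph{strategy} selects one edge at each vertex of a player. For a Max
strategy~$\sigma$, the graph $G^\sigma$ consists of the edges of $\sigma$ and all
Min edges. The weight of a path $\langle v_0,\dots,v_k\rangle$ is
$\sum_{i<k}w(v_i)$. This includes cycles, where $v_k=v_0$.

A parity game has a priority $p(v)$ in place of each weight. As
usual~\cite{puri}, we regard it as the mean-payoff game with $w(v)=(-B)^{p(v)}$,
where $B$ is the number of vertices of the parity game. A simple cycle is then
positive if its highest priority is even, and negative otherwise.

\section{Snares}
\label{snares}

In this section we recall the structure on which the algorithms are based. A
snare is a part of the game in which Max wins for as long as Min stays inside.

\begin{definition}[Snare]
Let $W\subseteq V$ be non-empty, and let $\chi$ select a successor in $W$ for
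each Max vertex of $W$. Consider the graph on $W$ formed by the edges of $\chi$
and the Min edges inside $W$. The pair $(W,\chi)$ is a \emph{snare} if in this
graph every vertex has a successor and every cycle is positive. It is
\emph{connected} if the graph is strongly connected.
\end{definition}

The condition says exactly that $\chi$ wins from every vertex of the subgame
on~$W$, which is how it is phrased in~\cite{fearnley}. The Min edges that leave
$W$ are the \emph{escapes}, and they form the set $\esc(W)$. A Max strategy
\emph{closes} the snare if it agrees with $\chi$ on $W$. The following is
Theorem~4 of~\cite{fearnley}, with the same short proof.

\begin{proposition}
\label{cycle}
If a Min strategy $\tau$ uses no escape of the snare $(W,\chi)$, then the edges
of $\chi$ and $\tau$ contain a positive cycle in $W$. Hence a Min strategy that
wins from every vertex of $W$ uses an escape.
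\end{proposition}

\section{Strategy Improvement}

This section describes the algorithm of~\cite{bv}. From now on the game also has
a sink $\bot\notin V$, at which play stops. In~\cite{bv,fearnley} every Max
vertex is given a \emph{retreat edge} to $\bot$. Our arguments work with or
without these edges.

\begin{definition}[Valuation]
Fix a strategy for each player. The resulting play from $v$ is worth its weight
if it reaches $\bot$. Otherwise it is worth $\infty$ if the cycle it repeats is
positive, and $-\infty$ if not. For a Max strategy $\sigma$, the \emph{valuation}
$\val^\sigma(v)$ is the least worth over all Min strategies. We put
$\val^\sigma(\bot)=0$.
\end{definition}

We call $\sigma$ \emph{admissible} if no valuation is $-\infty$, and
\emph{finite} if all valuations are finite. Min can follow any simple path or
simple cycle of $G^\sigma$. So $\sigma$ is admissible exactly when all cycles of
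$G^\sigma$ are positive. In that case $\val^\sigma(v)$ is the least weight of a
path from $v$ to $\bot$ in $G^\sigma$, or $\infty$ if there is none. A shortest
path tree then gives a \emph{best response}, that is, a Min strategy attaining
all the valuations at once. We let $\br(\sigma)$ be any best response.

A Max edge $(v,u)$ is \emph{profitable} if
$\val^\sigma(u)>\val^\sigma(\sigma(v))$. A \emph{switching set} is a set $F$ of
profitable edges with at most one edge at each vertex, and $\sigma[F]$ is the
result of substituting these edges into $\sigma$. A \emph{switching policy}
$\alpha$ selects a switching set $\alpha(\sigma)$. The policy $\all$ selects, at
every vertex with a profitable edge, one whose endpoint has the highest
valuation. The policy $\opt$ selects a switching set whose resulting valuations
dominate those of every other switching set. Schewe~\cite{schewe} computes such a
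set in polynomial time.

Strategy improvement starts from an admissible strategy and switches until no
edge is profitable. As in~\cite{fearnley}, every procedure also halts as soon as
some valuation is $\infty$, since Max has then won at that vertex. We will see
that this never happens on Friedmann's games.

\section{Strategy Trees and Reduced Weights}
\label{reduced}

Here we introduce the one tool that our proofs need. Let $\sigma$ be finite. The
edges of $\sigma$ and $\br(\sigma)$ form a tree $T^\sigma$ directed towards
$\bot$. We write $\subtree^\sigma(v)$ for the set of vertices whose tree path
contains $v$.

\begin{definition}[Reduced Weight]
The reduced weight of an edge $(v,u)$ is
\[
r^\sigma(v,u)=w(v)+\val^\sigma(u)-\val^\sigma(v).
\]
The reduced weight of a path is the sum over its edges.
\end{definition}

Valuations are shortest path distances, so $r^\sigma\ge0$ on $G^\sigma$ and
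$r^\sigma=0$ on $T^\sigma$. A Max edge has
$r^\sigma(v,u)=\val^\sigma(u)-\val^\sigma(\sigma(v))$, so it is profitable
exactly when its reduced weight is positive. Along a path $P$ from $v$ to $u$ the
sum telescopes:
\begin{equation}
\label{tele}
r^\sigma(P)=w(P)+\val^\sigma(u)-\val^\sigma(v).
\end{equation}
In particular, the reduced weight of a cycle is its weight. Taking $u=\bot$ shows
that, for every admissible $\sigma'$,
\begin{equation}
\label{diff}
\val^{\sigma'}(v)-\val^\sigma(v)=
\min\{r^\sigma(P) : P\text{ is a path from $v$ to $\bot$ in }G^{\sigma'}\}.
\end{equation}
Here and below $\min\emptyset=\infty$. These identities give the correctness
theorems of~\cite{bv} in a quantitative form.

\begin{proposition}
\label{improve}
Let $\sigma$ be finite and let $F$ be a switching set. Then $\sigma[F]$ is
admissible, no valuation falls, and for each $(v,u)\in F$ the valuation of $v$
rises by at least $r^\sigma(v,u)$. If $\sigma$ has no profitable edge, then it is
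optimal: $\val^\mu\le\val^\sigma$ for every Max strategy $\mu$.
\end{proposition}

\section{Profitable Back Edges}
\label{backedges}

In this section we show how strategy improvement finds snares, and how it reacts
to them. A finite strategy $\sigma$ is \emph{consistent} with a snare $(W,\chi)$
if $\br(\sigma)$ uses one of its escapes. A finite strategy that closes a snare
is consistent with it, because a tree path must leave $W$ and cannot do so by a
Max edge.

\begin{definition}[Snare of a Back Edge]
A profitable edge $(v,u)$ is a \emph{back edge} if $u\in\subtree^\sigma(v)$. Its
\emph{critical set} $C$ consists of the vertices reachable from $u$ in $G^\sigma$
without leaving $\subtree^\sigma(v)$. We write $\snare^\sigma(v,u)$ for $C$
paired with the restriction of $\sigma[\{(v,u)\}]$ to $C$.
\end{definition}

The next statement justifies the name. It contains Propositions~12 and~14
of~\cite{fearnley}.

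\begin{proposition}
\label{back}
Let $(v,u)$ be a profitable back edge of a finite strategy $\sigma$. Then
$\snare^\sigma(v,u)$ is a connected snare that contains $v$. The strategy
$\sigma[\{(v,u)\}]$ is finite if and only if this snare has an escape, and it is
then consistent with the snare.
\end{proposition}

In the other direction, an inconsistency always offers Max a switch. This is
Proposition~15 of~\cite{fearnley}.

\begin{proposition}
\label{inconsistent}
If a finite strategy is inconsistent with a snare $(W,\chi)$, then some edge of
$\chi$ is profitable.
\end{proposition}

\section{Using Snares To Guarantee Progress}
\label{progress}

We now state Fearnley's algorithms and bound the progress made by one iteration.
Progress is measured by $\Phi(\sigma)=\sum_{v\in V}\val^\sigma(v)$. The
algorithms compare two quantities:
\begin{align*}
\inc(\alpha,\sigma)&=\Phi(\sigma[\alpha(\sigma)])-\Phi(\sigma),\\
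\sinc^\sigma(W,\chi)&=\min\{r^\sigma(e) : e\in\esc(W)\}.
\end{align*}
The second is $0$ when $\sigma$ is consistent with the snare, since some escape
is then a tree edge. Algorithm~\ref{fixalg} enforces a snare by repeated use of
Proposition~\ref{inconsistent}. Its guarantees are Propositions~16 and~17
of~\cite{fearnley}.

\begin{algorithm}[ht]
\begin{algorithmic}
\WHILE{$\br(\sigma)$ uses no edge of $\esc(W)$}
\STATE Switch one profitable edge of $\chi$ into $\sigma$.
\ENDWHILE
\STATE \textbf{return} $\sigma$
\end{algorithmic}
\caption{$\fix(\sigma,(W,\chi))$}
\label{fixalg}
\end{algorithm}

\begin{proposition}
\label{fixprop}
Started from a finite strategy $\sigma$, Algorithm~\ref{fixalg} stops after at
most $|W|$ switches. Its result $\sigma'$ is consistent with $(W,\chi)$ unless it
has a valuation of $\infty$, and in either case
$\Phi(\sigma')-\Phi(\sigma)\ge\sinc^\sigma(W,\chi)$.
\end{proposition}

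Algorithm~\ref{mainalg} is non-oblivious strategy improvement with the policy
$\augment(\alpha)$. It records the snare of every profitable back edge, and takes
whichever step has the better guarantee.

\begin{algorithm}[ht]
\begin{algorithmic}
\STATE $S:=\emptyset$
\WHILE{some edge is profitable in $\sigma$}
\STATE Add $\snare^\sigma(v,u)$ to $S$ for each profitable back edge $(v,u)$.
\IF{$\inc(\alpha,\sigma)>\sinc^\sigma(X)$ for all $X\in S$}
\STATE $\sigma:=\sigma[\alpha(\sigma)]$
\ELSE
\STATE $\sigma:=\fix(\sigma,X)$, where $X\in S$ maximizes $\sinc^\sigma(X)$
\ENDIF
\ENDWHILE
\STATE \textbf{return} $\sigma$
\end{algorithmic}
\caption{Strategy improvement with $\augment(\alpha)$}
\label{mainalg}
\end{algorithm}

Call $\alpha$ \emph{greedy} if $\inc(\alpha,\sigma)\ge r^\sigma(e)$ for every
finite $\sigma$ and every Max edge~$e$. Proposition~\ref{improve} shows that
$\all$ is greedy, and $\opt$ is greedy because it dominates $\all$. By
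Proposition~\ref{fixprop}, either branch of Algorithm~\ref{mainalg} gains at
least as much as every quantity in the test. So, for greedy $\alpha$, the amount
$g$ by which an iteration raises $\Phi$ satisfies
\begin{equation}
\label{gain}
g\ge r^\sigma(e)\ \text{ for all Max edges }e,
\qquad
g\ge\sinc^\sigma(X)\ \text{ for all }X\in S.
\end{equation}
In particular $g\ge1$.

The next proposition is the key to the running time. It says that such a gain is
a fixed fraction of the distance to any other finite strategy, unless that
strategy closes a snare with expensive escapes.

\begin{proposition}
\label{gap}
Let $\sigma$ and $\sigma'$ be finite, and let $g\ge0$ satisfy $g\ge r^\sigma(e)$
for all Max edges $e$. Then $\Phi(\sigma')-\Phi(\sigma)\le N^2g$, or $\sigma'$
closes a connected snare $X$ with $\sinc^\sigma(X)>g$.
\end{proposition}

\section{Behaviour On Friedmann's Examples}
\label{examples}

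In this section we prove the polynomial bound. We first describe the games and
find their connected snares, and then we count iterations.

\subsection{The Two Families}

The \emph{first family} was designed against all-switches~\cite{flics}, and we
take it in the form of the journal version~\cite{flmcs}. The \emph{second family}
was designed against the optimal policy as well~\cite[Figure~6]{fpre}. Each game
has a terminal vertex with a self-loop of priority~$1$, which we take as the sink
$\bot$. We also allow retreat edges to be added, and the vertex $\vx p$ below,
which leads only to the terminal vertex, then to be deleted. This covers the
preprocessing used in~\cite{fearnley}. None of these choices affects the proofs.

\begin{table}[ht]
\centering
\begin{tabular}{llll}
\hline
Vertex & Owner & Priority & Successors\\
\hline
$\vx e_i$ & Max & $6i+9$ & $\vx f_i$, $\vx s$, $\vx c$, $\vx a_{3j+2}$ for $j\le i$\\
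$\vx f_i$ & Max & $6i+11$ & $\vx g_i$, every $\vx k_j$, $\vx a_{3j+1}$ for $j\le i$\\
$\vx g_i$ & Max & $6i+13$ & $\vx h_i$, $\vx a_{3j}$ for $j\le i+1$\\
$\vx h_i$ & Min & $6i+14$ & $\vx e_i$, $\vx m_i$\\
\hline
$\vx k_i$ & Min & $12n+4i+17$ & $\vx h_i$\\
$\vx m_i$ & Min & $12n+4i+18$ & $\vx z_i$\\
$\vx z_i$ & Max & $12n+4i+15$ & $\vx p$, $\vx l_j$ for $j>i$\\
$\vx l_i$ & Max & $6i+10$ & $\vx k_i$, $\vx z_i$\\
$\vx s$ & Max & $2$ & $\vx p$, every $\vx k_j$\\
$\vx p$ & Min & $16n+16$ & $\bot$\\
\hline
$\vx a_j$ & Min & $6n+2j+10$ & $\vx b_j$\\
$\vx b_j$ & Max & $6n+2j+9$ & $\vx s$, $\vx x$, $\vx b_{j-1}$ (where $\vx b_{-1}$ means $\vx d$)\\
$\vx c$ & Min & $12n+11$ & $\vx d$\\
$\vx d$ & Max & $12n+12$ & $\vx t$, $\vx x$\\
$\vx t$ & Max & $3$ & $\vx s$, $\vx x$\\
$\vx x$ & Max & $12n+14$ & $\vx w$, $\vx y$\\
$\vx y$ & Max & $5$ & $\vx w$, $\vx l_0$\\
$\vx w$ & Max & $7$ & $\vx p$, $\vx y$, $\vx l_j$ for $j>0$\\
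\hline
\end{tabular}
\caption{The second family. The vertices $\vx a$ and $\vx b$ have indices
$0,\dots,3n$, and the others have indices $0,\dots,n-1$. All priorities are
distinct.}
\label{second}
\end{table}

The second family is shown in Table~\ref{second}. The edges of the first family
are also tabulated in~\cite{cgr}. To treat the families together, we rename its
vertices $d_i,e_i,f_i,g_i,h_i,k_i$ as
$\vx e_i,\vx h_i,\vx k_i,\vx l_i,\vx m_i,\vx z_i$, for $1\le i\le n$. Its edges
are then
\begin{gather*}
\vx e_i\to\vx h_i,\vx s,\vx r,\vx a_1,\dots,\vx a_{2i};\qquad
\vx h_i\to\vx e_i,\vx m_i;\qquad
\vx k_i\to\vx h_i;\qquad
\vx m_i\to\vx z_i;\\
\vx z_i\to\bot,\vx l_{i+1},\dots,\vx l_n;\qquad
\vx l_i\to\vx k_i,\vx z_i;\qquad
\vx s\to\bot,\vx k_1,\dots,\vx k_n;\\
\vx r\to\bot,\vx l_1,\dots,\vx l_n;\qquad
\vx c\to\vx s,\vx r;\qquad
\vx a_j\to\vx t_j;\qquad
\vx t_j\to\vx s,\vx r,\vx t_{j-1},
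\end{gather*}
where $1\le j\le2n$ and $\vx t_0$ means $\vx c$.

The \emph{bits} are the $n$ disjoint cycles $Z_i=(\vx e_i,\vx h_i)$ in the first
family, and $Z_i=(\vx e_i,\vx f_i,\vx g_i,\vx h_i)$ in the second. Both families
have $O(n)$ vertices and priorities of size $O(n)$. Their definitions also give
the following two facts, and we use nothing more about the owners and priorities
of the first family.
\begin{enumerate}
\item[(F1)] The only Min vertex of $Z_i$ is $\vx h_i$. Its priority is even and
is the highest in $Z_i$. The other priorities in $Z_i$ are odd.
\item[(F2)] The priority of $\vx k_i$ is odd. Every vertex with a higher even
priority is $\vx p$ or some $\vx m_j$ with $j\ge i$.
\end{enumerate}
By (F1), each bit with its own edges is a snare, whose one escape is
$(\vx h_i,\vx m_i)$. There are no other connected snares.

\begin{proposition}
\label{bits}
In both families, every connected snare is a bit, and every admissible strategy
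is finite.
\end{proposition}

\subsection{Counting the Iterations}

Consider a run of Algorithm~\ref{mainalg} on one of these games. Iteration $t$
turns $\sigma_t$ into $\sigma_{t+1}$, and $S_t$ denotes the set $S$ once the
snares of $\sigma_t$ have been added. By Propositions~\ref{back} and~\ref{bits},
each $S_t$ consists of bits. We need to know that the algorithm cannot close a
bit without noticing it.

\begin{proposition}
\label{notice}
If $\sigma_t$ is inconsistent with a bit $Z$, and $\sigma_b$ closes $Z$ for some
$b>t$, then $Z\in S_{b-1}$.
\end{proposition}

This rules out the second alternative of Proposition~\ref{gap} for as long as $S$
stays the same, and the main result follows.

\begin{theorem}
\label{main}
Let $\alpha$ be greedy. On the $n$-bit game of either family, and from any
admissible strategy, Algorithm~\ref{mainalg} reaches an optimal strategy within
\[
(n+1)\bigl(1+N^2\ln(2N^2M)\bigr)=O(n^4\log n)
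\]
iterations. In particular, $\augment(\all)$ and $\augment(\opt)$ solve both
families in polynomial time.
\end{theorem}

\section{Conclusions and Further Work}

We have derived the properties of snares from one telescoping sum, and the
polynomial bound from geometric convergence. The examples enter only through
Propositions~\ref{bits} and~\ref{notice}, which say that connected snares are few
and are recorded by the time they become closed. The timing of the gadgets, which
is the delicate part of Friedmann's lower bounds, plays no role.

We have not tried to optimize the exponent, and the true number of iterations on
these games is probably much smaller. It would also be interesting to find
natural classes of games with the same two properties. By~\cite{fsnare}, one
cannot hope for a polynomial bound on all games.

\appendix

\section{Proofs for Sections~\ref{snares} and~\ref{reduced}}

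\subsection{Proof of Proposition~\ref{cycle}}

\begin{proof}
Follow $\chi$ and $\tau$ from any vertex of $W$. The play stays in $W$, so it
repeats a cycle of the snare, and that cycle is positive.
\end{proof}

\subsection{Proof of Proposition~\ref{improve}}

\begin{proof}
All edges of $G^{\sigma[F]}$ have $r^\sigma\ge0$, and those of $F$ have
$r^\sigma>0$. A cycle of $G^{\sigma[F]}$ that uses $F$ is therefore positive
by~\eqref{tele}, and any other is a cycle of $G^\sigma$. So $\sigma[F]$ is
admissible. The bounds on the valuations follow from~\eqref{diff}, since for
$(v,u)\in F$ every path from $v$ in $G^{\sigma[F]}$ begins with $(v,u)$.

If no edge is profitable, then all edges of $\mu$ and $\br(\sigma)$ have
$r^\sigma\le0$. By~\eqref{tele}, their play from $v$ either repeats a cycle of
weight at most $0$, or reaches $\bot$ with weight at most $\val^\sigma(v)$.
\end{proof}

\section{Proofs for Section~\ref{backedges}}

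\subsection{Proof of Proposition~\ref{back}}

\begin{proof}
Let $C$ be the critical set and let $\sigma'=\sigma[\{(v,u)\}]$. The tree path
from a vertex of $C$ to $v$ stays in $\subtree^\sigma(v)$, and hence in $C$. So
$v\in C$, and $\sigma'$ maps the Max vertices of $C$ into $C$. Within $C$, using
edges of $G^{\sigma'}$, every vertex reaches $v$, then $u$, and then all of $C$.
For the last step, note that the paths defining $C$ avoid the edge
$(v,\sigma(v))$, which leaves the subtree. All cycles of $G^{\sigma'}$ are
positive by Proposition~\ref{improve}, so we have a connected snare.

The strategy $\sigma'$ closes this snare. If $\sigma'$ is finite, it is therefore
consistent with the snare, and an escape exists. Conversely, let $(x,y)$ be an
escape. Then $y\notin\subtree^\sigma(v)$ by the definition of $C$, so the tree
path from $y$ to $\bot$ survives in $G^{\sigma'}$. Every vertex reaches $\bot$ or
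$v$ along the tree, and $v$ reaches $x$ and then $y$. Hence $\sigma'$ is finite.
\end{proof}

\subsection{Proof of Proposition~\ref{inconsistent}}

\begin{proof}
Call the strategy $\sigma$. Proposition~\ref{cycle} gives a positive cycle made
of edges of $\chi$ and $\br(\sigma)$. By~\eqref{tele}, one of its edges has
$r^\sigma>0$. Edges of $\br(\sigma)$ have $r^\sigma=0$, so this edge belongs to
$\chi$.
\end{proof}

\section{Proofs for Section~\ref{progress}}

\subsection{Proof of Proposition~\ref{fixprop}}

\begin{proof}
By Proposition~\ref{inconsistent}, a switch is available until the strategy is
consistent or has a valuation of $\infty$. Each switch makes one more vertex of
$W$ agree with $\chi$, so there are at most $|W|$ of them. No valuation falls, so
the bound on $\Phi$ is clear if one becomes $\infty$. Otherwise $\br(\sigma')$
uses an escape $(x,y)$, and the vertex $x$ alone gains
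\[
w(x)+\val^{\sigma'}(y)-\val^\sigma(x)\ge r^\sigma(x,y)\ge\sinc^\sigma(W,\chi).
\qedhere
\]
\end{proof}

\subsection{Proof of Proposition~\ref{gap}}

\begin{proof}
Let $H$ consist of the edges of $G^{\sigma'}$ with $r^\sigma\le g$. It contains
all edges of $\sigma'$ and of $\br(\sigma)$, so every vertex of $V$ has a
successor in $H$.

If every vertex reaches $\bot$ in $H$, then it does so in at most $N$ steps.
By~\eqref{diff} we get $\val^{\sigma'}(v)-\val^\sigma(v)\le Ng$ for all $v$, and
summing gives the first alternative.

Otherwise $H$ has a strongly connected component $W\subseteq V$ that no edge of
$H$ leaves. All cycles of $G^{\sigma'}$ are positive, so $W$ with the restriction
of $\sigma'$ is a connected snare. Its escapes lie in $G^{\sigma'}$ but not in
$H$, so they all have $r^\sigma>g$.
\end{proof}

\section{Proofs for Section~\ref{examples}}

\subsection{Proof of Proposition~\ref{bits}}

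\begin{proof}
We first show that a simple cycle $K$ other than a bit is negative. Deleting the
bits leaves no cycle at all in the first family, and only the negative cycle
$(\vx y,\vx w)$ in the second. So we may assume that $K$ enters a bit from
outside. The only edge into $Z_i$ comes from $\vx k_i$, so there is a largest $i$
with $\vx k_i\in K$. A path from $\vx m_j$ climbs through the vertices $\vx z$
and $\vx l$ until it meets $\vx p$, $\bot$, or some $\vx k_{j'}$ with $j'>j$.
Neither $\vx p$ nor $\bot$ lies on a cycle, so $K$ contains no $\vx m_j$ with
$j\ge i$. By (F2), the highest priority on $K$ is odd.

In a connected snare every edge lies on a positive simple cycle, and hence on a
bit. The bits are disjoint, so the snare is a single bit.

If an admissible $\sigma$ were not finite, then $G^\sigma$ would have a strongly
connected component in $V$ that no edge leaves. This would be a connected snare
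without an escape, but every bit has one.
\end{proof}

\subsection{Proof of Proposition~\ref{notice}}

\begin{proof}
Let $\vx h$ be the Min vertex of $Z$. Call a vertex of $Z$ an \emph{exit} for
$\sigma_j$ if its edge in $T^{\sigma_j}$ leaves $Z$. There is always at least
one. Suppose that a Max vertex $v$ is the only exit, and let $(v,u)$ be its edge
on $Z$. The other edges of $Z$ are tree edges, so $u\in\subtree^{\sigma_j}(v)$
and $r^{\sigma_j}(v,u)=w(Z)>0$. Thus $(v,u)$ is a profitable back edge. Its snare
is a bit containing $v$, and so $Z\in S_j$.

In the first family this applies with $j=t$, because inconsistency means that
$\vx h$ is not an exit.

In the second family, $\sigma_t$ does not close $Z$, so we can choose $j$ with
$t\le j<b$ such that $\sigma_{j+1}$ closes $Z$ and $\sigma_j$ does not. If
iteration $j$ calls $\fix$, then it does so on $Z$, as the bits are disjoint, and
hence $Z\in S_j$. Otherwise each edge of $Z$ lies in $G^{\sigma_j}$ or is
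profitable, so $r^{\sigma_j}\ge0$ on $Z$. Some Max vertex is an exit for
$\sigma_j$, and it remains to show that there cannot be two exits. We drop the
superscript $\sigma_j$.

Let $u\ne v$ be exits, with tree successors $u'$ and $v'$. They split the
vertices of $Z$ into the half-open arcs $(u,v]$ and $(v,u]$. Name them so that
$\vx h\notin(u,v]$, and put $D=\val(v')-\val(u')$. We have
$\val(u)=w(u)+\val(u')$, and likewise for $v$. So~\eqref{tele}, applied to the
paths along $Z$ from $u$ to $v$ and from $v$ to $u$, gives
\[
-\sum_{x\in(u,v]}w(x)\ \le\ D\ \le\ \sum_{x\in(v,u]}w(x).
\]
Only $\vx h$ has positive weight in $Z$, and the priorities in $Z$ lie between
$9$ and $6n+8$. Hence $B^9\le D\le B^{6n+8}$.

Call a vertex \emph{high} if it is $\bot$ or has priority at least $6n+10$. By
Table~\ref{second}, every edge leaving $Z$ ends at $\vx s$ or at a high vertex,
and all successors of $\vx s$ are high. If $u'$ or $v'$ is $\vx s$, replace it by
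its tree successor, which changes $D$ by at most $B^2$. We obtain two high
vertices whose valuations differ by more than $0$ and less than $B^{6n+9}$.

These two vertices are distinct, so one of them is not on the tree path of the
other, and that one is not $\bot$. After cancelling the common part of the two
paths, the difference of the valuations is a sum of terms $\pm B^p$ with distinct
exponents, the largest of which is at least $6n+10$. As $B\ge3$, its absolute
value exceeds $B^{6n+10}/2>B^{6n+9}$. This is a contradiction.
\end{proof}

\subsection{Proof of Theorem~\ref{main}}

\begin{proof}
All strategies in the run are finite, by Propositions~\ref{improve}
and~\ref{bits}. Since $\Phi$ strictly increases, the run ends, and it does so at
an optimal strategy. Split it into \emph{phases}, the maximal intervals
$a\le t<b$ on which $S_t$ is constant. The sets $S_t$ are growing sets of bits,
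so there are at most $n+1$ phases.

Fix a phase and put $R_t=\Phi(\sigma_b)-\Phi(\sigma_t)$. For $a\le t<b$,
iteration $t$ gains $g=R_t-R_{t+1}$. By~\eqref{gain} we may apply
Proposition~\ref{gap} to $\sigma_t$, $\sigma_b$ and $g$. Suppose that $\sigma_b$
closes a connected snare $Z$ with $\sinc^{\sigma_t}(Z)>g$. Then $Z$ is a bit, and
$\sigma_t$ is inconsistent with it. Proposition~\ref{notice} gives
$Z\in S_{b-1}=S_t$, which contradicts~\eqref{gain}. Therefore $R_t\le N^2g$, that
is,
\[
R_{t+1}\le(1-N^{-2})\,R_t .
\]
Finite valuations have absolute value at most $NM$, so $R_a\le2N^2M$. Also
$R_{b-1}\ge1$. It follows that $b-a\le1+N^2\ln(2N^2M)$. We have $N=O(n)$ and
$\ln M=O(n\log n)$, which gives the stated bound.

Finally, an iteration evaluates $\alpha$ once, makes one graph search for each
profitable back edge, compares at most $n$ snares, and makes at most three
switches inside $\fix$. Valuations are shortest path distances with $O(n\log n)$
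binary digits. So for $\all$ and $\opt$ each iteration takes polynomial time.
\end{proof}

\end{document}
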